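# Every planar graph is 1-defective (4m, m)-paintable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Zhu proved that every planar graph is 1-defective $(9,2)$-paintable, and asked whether every planar graph is 1-defective $(8,2)$-choosable. We prove that every planar graph, and indeed every $K_5$-minor-free graph, is 1-defective $(4m,m)$-paintable for every $m$. Painter can win by playing greedily on one auxiliary 3-degenerate graph. The bound $4m$ is optimal for $K_5$-minor-free graphs for every $m$, and $(8,2)$ is optimal for planar graphs. We also show that if $q$ is a prime power, then every planar graph has a matching whose removal leaves a $(4q,q)$-paintable graph.

## 1. Introduction

All graphs are finite and simple. In the *$d$-defective $(k,m)$-painting game* on $G$, every vertex starts with $k$ tokens. In each round, Lister marks a nonempty set of vertices that have been coloured fewer than $m$ times, and removes one token from each. Painter then colours a subset of the marked vertices that induces a subgraph of maximum degree at most $d$. Lister wins if, after some round, a vertex has no tokens and has been coloured fewer than $m$ times. Otherwise Painter wins. If Painter has a winning strategy, then $G$ is *$d$-defective $(k,m)$-paintable*.

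Such a graph is also *$d$-defective $(k,m)$-choosable*: from any lists of size $k$ one can choose $m$ colours for each vertex so that every colour class induces a subgraph of maximum degree at most $d$. We omit "$d$-defective" when $d=0$.

### Previous results

- Cushing and Kierstead [3] proved that planar graphs are 1-defective $(4,1)$-choosable. Three colours do not suffice [2].
- Han and Zhu [8] proved that planar graphs are 1-defective $(9,2)$-paintable. They asked whether planar graphs are 1-defective $(8,2)$-choosable, and whether they are 1-defective $(4,1)$-paintable.
- Grytczuk and Zhu [6] answered the second question. Every planar graph $G$ has a matching $M$ such that $G-M$ has Alon–Tarsi number at most 4, and hence is $(4,1)$-paintable. Abe, Kim and Ozeki [1] extended this to $K_5$-minor-free graphs.
- Without defects, Thomassen's argument [14] shows that planar graphs are $(5m,m)$-paintable (see [8]). For every $m$, some planar graph is not $(4m,m)$-choosable [15].

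Results for $m=1$ do not automatically extend to larger $m$. Dvořák, Hu and Sereni [5] found a $(4,1)$-choosable graph that is not $(8,2)$-choosable. Gu and Xu [7] found a planar $(3,1)$-choosable graph that is not $(6,2)$-choosable. To my knowledge, $(9,2)$ has remained the best 1-defective bound for $m=2$, even for choosability.

### New results

**Theorem 1.** *Every $K_5$-minor-free graph, and in particular every planar graph, is 1-defective $(4m,m)$-paintable for every $m\ge1$.*

The new cases are $m\ge2$. The case $m=2$ answers the first question of Han and Zhu in the stronger on-line form. Theorem 1 follows from a structural statement that does not involve $m$.

**Theorem 2.** *For every $K_5$-minor-free graph $G$ there is a 3-degenerate graph $H$ on $V(G)$ such that $N_G(v)\setminus N_H(v)$ is a (possibly empty) clique of $H$ for every vertex $v$.*

The clique condition comes from the weak decompositions of Han and Zhu [9], but here $H$ need not be a subgraph of $G$. One cannot require $E(G)\setminus E(H)$ to be a matching, because the icosahedron is 5-regular. The proof is an induction on discs in the tradition of [14]. Its last step is related to the trestle construction of [3, 8].

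**Theorem 3.** *For every $m\ge1$:*

*(a) some $K_5$-minor-free graph is not 1-defective $(4m-1,m)$-choosable;*

*(b) some planar graph is not 1-defective $(\lfloor 7m/2\rfloor,m)$-choosable.*

Thus Theorem 1 is sharp for $K_5$-minor-free graphs for every $m$. For planar graphs and $m=2$, the exact answer is 8. I do not determine the exact planar value for $m\ge3$. It is greater than $7m/2$ and at most $4m$.

When the multiplicity is a prime power, the defects can be confined to a matching fixed in advance. This extends the paintability theorem of [6].

**Theorem 4.** *For every planar graph $G$ and every prime $p$, there is a matching $M$ of $G$ such that $G-M$ is $(4q,q)$-paintable for every power $q$ of $p$.*

The proof of Theorem 4 is algebraic and independent of the other proofs. Its main tool, Lemma 6, applies to all graphs.

## 2. Theorem 2 implies Theorem 1

Order the vertices so that each has at most three earlier neighbours in $H$. In each round Painter scans the marked vertices in this order. He colours $v$ if and only if no earlier $H$-neighbour of $v$ has been coloured in this round.

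The set $X$ coloured in a round is independent in $H$. For $v\in X$, the set $N_G(v)\cap X$ therefore lies in the $H$-clique $N_G(v)\setminus N_H(v)$, and so has at most one element. Hence the move is legal.

Whenever $v$ is marked but not coloured, one of its at most three earlier $H$-neighbours is coloured. Each vertex is coloured at most $m$ times, so this happens at most $3m$ times. Thus $v$ cannot lose $4m$ tokens without being coloured $m$ times. ∎

## 3. The induction on discs

A *near-triangulation* is a plane graph whose outer face is bounded by a cycle and whose other faces are bounded by triangles. Vertices on the outer cycle are *outer*, and the others are *inner*. For a cycle $Z$, let $\operatorname{int}Z$ be the set of vertices strictly inside $Z$. Let $G_Z$ be the near-triangulation drawn in the closed disc bounded by $Z$.

A **frame** $(G,R)$ consists of a near-triangulation $G$ with a chordless outer cycle $C=a\,x_1\cdots x_r\,b$, where $r\ge1$, and the path $R=x_1\cdots x_r$, subject to the following condition.

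**(F)** Every inner vertex has at most two neighbours on $R$. If it has two, they are consecutive on $R$.

We call $R$ the *rail* and $a,b$ the *corners*. An inner vertex with two neighbours on $R$ is *double*. A frame is *tight* if $r=2$ and some inner vertex, the *hub*, is adjacent to all four outer vertices. Since $C$ is chordless, every edge not on $C$ has an inner end, and every frame with $r\ge2$ has an inner vertex.

Let $D$ be a digraph on $V(G)$. Its arcs need not be edges of $G$. Two vertices are **linked** if they are joined by an arc of $D$ or are consecutive on $R$. An edge of $G$ not on $C$ is **loose** if its ends are not linked. Its ends are then *loose neighbours* of each other. We call $D$ a **solution** if the following hold.

- **(S0)** $D$ is acyclic, outer vertices have out-degree 0, and inner vertices have out-degree at most 3.
- **(S1)** The loose neighbours of each vertex are pairwise linked.
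- **(S2)** If a double vertex has a loose neighbour on $R$, then all its loose neighbours are on $R$.
- **(S3)** No loose edge is incident with $a$, $b$, $x_1$ or $x_r$.

Suppose the frame is tight with hub $z$, and let $x\in\{x_1,x_2\}$. An **$x$-solution** is a digraph satisfying (S0)–(S2) in which $zx$ is loose and is the only loose edge incident with $z$ or with an outer vertex. In particular, $z$ has arcs to the other three outer vertices.

All these definitions are invariant under reversing $R$ and exchanging $a$ with $b$.

**Proposition 5.** *Every frame that is not tight has a solution. Every tight frame has an $x$-solution for each $x\in\{x_1,x_2\}$.*

**Proof.** We use induction on the number of inner vertices. If there are none, then $G$ is a triangle and the digraph with no arcs is a solution. So assume there is an inner vertex.

### Step 1. Separating triangles

Suppose a triangle $T\ne C$ has $\operatorname{int}T\neq\emptyset$. Then $(G-\operatorname{int}T,R)$ is a smaller frame. It is tight exactly when $(G,R)$ is, because a hub cannot lie inside a triangle. The graph $G_T$, with one vertex of $T$ as its rail, is a non-tight frame. It is smaller because $T$ contains an inner vertex of $G$.

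Take a solution, or the required $x$-solution, of the first frame, and add a solution of the second. No arc enters $\operatorname{int}T$ from outside that set, and no loose edge joins $\operatorname{int}T$ to $T$. Hence all the conditions hold. We may therefore assume:

**(A)** Every triangle other than $C$ bounds a face.

### Step 2. Tight frames

If the frame is tight, then by (A) its hub $z$ is the only inner vertex. The arcs from $z$ to the three outer vertices other than $x$ form an $x$-solution.

### Step 3. The case $r=1$

Let $y$ be the third vertex of the bounded face on the edge $ax_1$. It is an inner vertex. If $y$ is adjacent to $b$, then $G=K_4$ by (A), and the three arcs leaving $y$ form a solution.

Otherwise, delete the edge $ax_1$. This gives a smaller frame with corners $a,b$ and rail $yx_1$. Take a solution of it, or a $y$-solution if it is tight, and add the arcs $y\to a$ and $y\to x_1$. The pair $y,x_1$ remains linked, and there are no new loose edges. The original frame has no double vertices, so we have a solution.

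### Notation for the remaining steps

From now on $r\ge2$ and the frame is not tight. For $1\le i<r$, let $y_i$ be the third vertex of the bounded face on $x_ix_{i+1}$. It is inner because $C$ is chordless and has length at least 4. By (F), its neighbours on $R$ are exactly $x_i$ and $x_{i+1}$. Hence the $y_i$ are distinct, and by (A) they are exactly the double vertices.

### Step 4. A double vertex has a neighbour attached elsewhere on the rail

Suppose a double vertex $y$ has a neighbour $w\notin V(R)$ such that $w$ has a neighbour on $R$, but $y$ and $w$ have no common neighbour on $R$. We allow $w$ to be a corner.

By symmetry we may assume that $y=y_{s-1}$ and that all neighbours of $w$ on $R$ have index greater than $s$. Let $t$ be the least such index. Then $2\le s<t\le r$, so $x_s$ is not an end of $R$.

The cycle $Z=y\,x_s\cdots x_t\,w$ is chordless. Thus $G_Z$, with rail $x_s\cdots x_t$ and corners $y,w$, is a smaller frame, and $\operatorname{int}Z\ne\emptyset$. Let $D_Z$ be a solution of this frame, or an $x_s$-solution if it is tight with hub $z$. The only possible loose edge of $D_Z$ at $y$, $w$, $x_s$ or $x_t$ is $zx_s$. If this edge is present, then $z\to y$ is an arc.

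All edges at $x_{s+1},\dots,x_{t-1}$ lie in $G_Z$. Since $x_{s-1}x_sy$ is a face, so do all edges at $x_s$ except $x_{s-1}x_s$. Delete $\operatorname{int}Z$ and replace the path $x_s\cdots x_t$ by a single edge. This leaves a quadrilateral face $yx_sx_tw$, and $y$ is now the only inner neighbour of $x_s$. Form $(G',R')$ as follows.

- **(a)** If $w$ is a corner, then $w=b$ and $t=r$, and $x_r$ now has degree 2. Replace the path $x_sx_rb$ by the edge $x_sb$. Put $R'=x_1\cdots x_s$.
- **(b)** If $w$ is inner and not double, add the diagonal $x_sw$. Put $R'=x_1\cdots x_sx_t\cdots x_r$.
- **(c)** If $w$ is double, then $w=y_t$, and $w$ is now the only inner neighbour of $x_t$. Contract $x_sx_t$ to a vertex $x^*$. Put $R'=x_1\cdots x_{s-1}x^*x_{t+1}\cdots x_r$.

In each case $G'$ is a simple near-triangulation with a chordless outer cycle and fewer inner vertices. Condition (F) holds: the only inner vertex that gains a rail neighbour is $w$ in (b), and its two rail neighbours are consecutive on $R'$.

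In (b) and (c), the rail $R'$ has at least three vertices, so the frame is not tight. In (a), it can be tight only if $s=2$. Let $D'$ be a solution of $(G',R')$, or an $x_s$-solution in the tight case.

In (c), modify $D'$ as follows. Replace the arcs $y\to x^*$ and $w\to x^*$, if present, by $y\to x_s$ and $w\to x_t$, and delete all other arcs into $x^*$.

In every case let $D=D'\cup D_Z$. No arc enters $\operatorname{int}Z$ from outside that set, so (S0) holds. Every loose edge of $D$ is loose in $G_Z$ or corresponds to a loose edge of $G'$.

To check (S1), let $u,u'$ be distinct loose neighbours of a vertex $v$. If $v\in\operatorname{int}Z\cup\{x_{s+1},\dots,x_{t-1}\}$, they are linked in $G_Z$ and hence in $G$. If $v=x_s$, then $\{u,u'\}=\{y,z\}$, a linked pair. For any other $v$, both loose edges come from $G'$, so the vertices corresponding to $u,u'$ are linked in $G'$. This link could be lost in only two situations.

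- In (b), we might have $\{u,u'\}=\{x_s,x_t\}$. But then $v=y$, and $y$ is not adjacent to $x_t$. So this does not occur.
- In (c), one of $u,u'$ might be $x_s$ or $x_t$. Then $v\in\{y,w\}$, so $v$ is double in $G'$. By (S2) in $G'$, the vertices $u,u'$ are the two neighbours of $v$ on $R$. They are consecutive on $R$, and hence linked.

Every double vertex of $G$ is double in $G_Z$ or in $G'$, and all its loose edges come from that frame. This gives (S2). Each of $a,b,x_1,x_r$ is a corner or a rail end in each of the two smaller frames that contains it. The exceptional loose edge of an $x_s$-solution has outer end $x_s$, which is none of these four vertices. This gives (S3).

We may therefore assume:

**(B)** If $w\notin V(R)$ is adjacent to $y_i$ and has a neighbour on $R$, then $w$ is adjacent to $x_i$ or $x_{i+1}$.

In particular, $y_i$ and $y_j$ can be adjacent only if $|i-j|=1$. Among the double vertices, only $y_1$ can be adjacent to $a$, and only $y_{r-1}$ can be adjacent to $b$.

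Let $h$ be maximal such that $Y=y_1\cdots y_h$ is a path. This path is induced. For $2\le l\le h$, the triangle $y_{l-1}x_ly_l$ is a face by (A), so

$$N_G(x_l)=\{x_{l-1},\,y_{l-1},\,y_l,\,x_{l+1}\}\qquad(2\le l\le h).\tag{1}$$

### Step 5. A vertex has two non-consecutive neighbours on $Y$

Suppose $w\notin V(Y)$ is adjacent to $y_i$ and $y_j$, where $i+2\le j\le h$. Clearly $w\notin V(R)$. If $w$ had a neighbour on $R$, then by (B) it would have one in each of $\{x_i,x_{i+1}\}$ and $\{x_j,x_{j+1}\}$. This would force $j=i+2$ and $w=y_{i+1}$, a contradiction. So $w$ has no neighbour on $R$, and in particular $w$ is inner.

Choose $w,i,j$ so that the cycle $Z=y_i\cdots y_jw$ encloses as few faces as possible. For $i<l<j$, the three faces $y_{l-1}x_ly_l$, $x_ly_lx_{l+1}$ and $y_lx_{l+1}y_{l+1}$ show that the only edges at $y_l$ outside $G_Z$ are $y_lx_l$ and $y_lx_{l+1}$.

*Inside $Z$.* Any chord of $Z$ has the form $wy_l$ and lies inside $Z$. If there is a chord, minimality gives $j=i+2$, and then $\operatorname{int}Z=\emptyset$ by (A). In this case let $D_Z$ have no arcs.

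Suppose instead that $Z$ is chordless. By minimality, no vertex of $\operatorname{int}Z$ has two non-consecutive neighbours on $y_i\cdots y_j$. Hence $G_Z$, with rail $y_i\cdots y_{j-1}$ and corners $w,y_j$, is a smaller frame. It is not tight, since a hub would be adjacent to both $y_i$ and $y_j$. Let $D_Z$ be a solution of it.

*Outside $Z$.* Delete $\operatorname{int}Z$ and $y_{i+1},\dots,y_{j-1}$, and contract the path $x_{i+1}\cdots x_j$ to a vertex $x^*$. This leaves a quadrilateral face $x^*y_iwy_j$. Add its diagonal $y_iy_j$, which is not an edge of $G$. We obtain a smaller frame $G'$ with rail $x_1\cdots x_ix^*x_{j+1}\cdots x_r$. By (1), the only inner neighbours of $x^*$ are $y_i$ and $y_j$, and both are double. The rail has at least three vertices, so this frame has a solution $D'$.

Replace the arcs $y_i\to x^*$ and $y_j\to x^*$, if present, by $y_i\to x_{i+1}$ and $y_j\to x_j$. Delete all other arcs into $x^*$. Keep all remaining arcs, including any arc between $y_i$ and $y_j$.

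Let $D$ consist of this digraph, the arcs

$$y_l\to y_{l-1},\ x_l,\ x_{l+1}\quad(i<l<j-1),\qquad\qquad y_{j-1}\to y_{j-2},\ y_j,\ w,$$

and $D_Z$. To see (S0), list the outer vertices first, then the inner vertices of $G'$, then $y_{i+1},\dots,y_{j-1}$, and then $\operatorname{int}Z$. With suitable orders inside the second and fourth groups, all arcs point backwards.

The only loose edges that come from neither $G'$ nor $D_Z$ are $y_{j-1}x_{j-1}$ and $y_{j-1}x_j$. No loose edge joins $\operatorname{int}Z$ to $y_i$, $y_{j-1}$, $y_j$ or $w$. We check (S1) and (S2) at each vertex.

- For $i<l\le j$, the only inner neighbours of $x_l$ are $y_{l-1}$ and $y_l$. They are joined by an arc.
- The loose neighbours of $y_{j-1}$ are exactly $x_{j-1}$ and $x_j$, which are consecutive on $R$.
- The vertices of $\operatorname{int}Z$, and the $y_l$ with $i<l<j-1$, get all their loose edges from $D_Z$. They have no loose neighbour on $R$. All links of $G_Z$ survive, because consecutive vertices of its rail are joined by arcs.
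- Every other vertex gets all its loose edges from $G'$, and all links not involving $x^*$ survive. If such a vertex has $x_{i+1}$ or $x_j$ as a loose neighbour, then it is $y_i$ or $y_j$. By (S2) in $G'$, its loose neighbours then lie among its two consecutive neighbours on $R$. Condition (S2) is inherited from $G'$.

Finally, $2\le j-1<j\le r-1$, so (S3) holds too. We may therefore assume:

**(C)** No vertex outside $Y$ has two non-consecutive neighbours on $Y$.

### Step 6. Moving the rail onto $Y$

If $r=2$, then $h=1$, and $y_1$ is not adjacent to both corners because the frame is not tight. By symmetry, assume in this case that $y_1$ is not adjacent to $b$. Then, for every $r$,

$$y_hb\in E(G)\quad\Longrightarrow\quad h=r-1\ge2.\tag{2}$$

Obtain $R'$ from the path

$$x_1\,y_1\cdots y_h\,x_{h+1}\cdots x_r$$

by omitting $x_1$ if $y_1a\in E(G)$, and omitting $x_r$ if $y_hb\in E(G)$. Let $C'$ be the cycle $aR'b$, and let $G'=G_{C'}$.

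By (A), the bounded faces of $G$ outside $C'$ are the following:

- $x_ly_lx_{l+1}$ for $1\le l\le h$;
- $y_{l-1}x_ly_l$ for $2\le l\le h$;
- $ax_1y_1$ if $x_1$ was omitted, and $bx_ry_h$ if $x_r$ was omitted.

So the inner vertices of $G'$ are exactly the inner vertices of $G$ that are not on $Y$. The cycle $C'$ has no chord in $G'$. This follows from the chordlessness of $C$, the known rail neighbours of the $y_l$, and the consequences of (B). (When $h=1$, the edge $x_1x_2$ lies outside $C'$.)

We check (F) for an inner vertex $w$ of $G'$.

- If $w$ has no neighbour on $R$, use (C).
- If $w$ has no neighbour on $Y$, then either it has at most one neighbour on $R'$, or $w=y_l$ with $l>h$. In the latter case $x_l,x_{l+1}$ are consecutive on $R'$.
- Suppose $w$ has neighbours on both $R$ and $Y$. It is not double in $G$, since otherwise it would be $y_{h+1}$ and would extend $Y$. So it has a unique neighbour $x$ on $R$. By (B), $x\in\{x_l,x_{l+1}\}$ for each neighbour $y_l$ of $w$ on $Y$. By (1), $x\in\{x_1,x_{h+1}\}$. Hence the neighbours of $w$ on $R'$ are $x_1,y_1$ or $y_h,x_{h+1}$.

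Thus $(G',R')$ is a smaller frame. Let $D'$ be a solution of it, or a $y_1$-solution if it is tight. Put $y_0=a$. Obtain $D$ from $D'$ by adding the arcs

$$y_l\to y_{l-1},\ x_l,\ x_{l+1}\qquad(1\le l\le h),$$

with one exception: if $y_hb\in E(G)$, use $y_h\to b$ in place of $y_h\to x_h$. Listing the outer vertices of $G$, then $y_1,\dots,y_h$, and then the inner vertices of $G'$ gives (S0).

The only new loose edge is $y_hx_h$, and it is loose only in the exceptional case. In that case (2) shows that $y_h$ is an end of $R'$ different from $y_1$, so it has no loose edge in $G'$. Also $x_h$ is neither a vertex of $G'$ nor an end of $R$. So $y_hx_h$ meets no other loose edge and violates none of (S1)–(S3).

Consecutive vertices of $R'$ are linked in $G$, so (S1) holds. Apart from the edge just discussed, no vertex of $Y$ has a loose neighbour on $R$. Each $y_l$ with $l>h$ is double in $G'$, with the same two rail neighbours as in $G$. This gives (S2).

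The vertices $a,b$ are the corners of $G'$, and each of $x_1,x_r$ is an end of $R'$ or is absent from $G'$. The exceptional loose edge of a $y_1$-solution avoids all four. This gives (S3) and completes the proof. ∎

## 4. Proof of Theorem 2

Let $K$ be a clique of $G$ with $|K|\in\{2,3\}$, and let $D$ be a digraph on $V(G)$. In this section, an edge of $G$ not contained in $K$ is *loose* if its ends are not joined by an arc. Call $D$ a *$K$-guide* if:

- $D$ is acyclic and has maximum out-degree at most 3;
- the vertices of $K$ have out-degree 0 and meet no loose edge;
- the loose neighbours of each vertex are pairwise joined by arcs.

If $K$ is an edge and $D$ is a $K$-guide, then the underlying graph of $D$, together with the edge $K$, is a graph $H$ as required by Theorem 2.

The theorem is trivial for graphs with at most three vertices, and its conclusion passes to spanning subgraphs. So we may assume that $G$ is an edge-maximal $K_5$-minor-free graph with at least four vertices. By Wagner's theorem (see [4, Section 7.3]), such a graph is built recursively, by pasting along edges and triangles, from plane triangulations and the Wagner graph. The Wagner graph is the 8-cycle with its four long diagonals.

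We show that every graph built in this way has a $K$-guide for every clique $K$ of size 2 or 3.

*Triangulations.* Draw the graph on the sphere. A triangle $K$ bounds two discs. Each is a frame with one vertex of $K$ as its rail, and in such a frame every link is an arc. The union of the two solutions given by Proposition 5 is a $K$-guide. If $K$ is an edge, extend it to a triangle $K\cup\{v\}$, take a guide for that triangle, and add the two arcs from $v$ to $K$.

*The Wagner graph.* This graph is 3-regular. Order its vertices with $K$ first, and direct every edge not contained in $K$ backwards.

*Pasting.* Suppose $G=G_1\cup G_2$, where $G_1\cap G_2$ is a complete graph on a set $S$ of size 2 or 3. We may assume $K\subseteq V(G_1)$. Take the union of a $K$-guide of $G_1$ and an $S$-guide of $G_2$. In the second guide, no arc leaves a vertex of $S$ and no loose edge meets $S$. Hence the union is a $K$-guide. ∎

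## 5. Proof of Theorem 3

We write $\varphi(v)$ for the set of $m$ colours given to $v$.

**(a)** The graph $K_{3,n}$ has no $K_5$ minor. Give the three vertices on one side pairwise disjoint lists of size $4m-1$. For each possible choice $A_1,A_2,A_3$ of their colour sets, put $3m+1$ vertices on the other side. Give each of these the list consisting of $A_1\cup A_2\cup A_3$ and $m-1$ further colours.

In any colouring, consider the $3m+1$ vertices associated with the sets actually chosen. Each uses a colour of $A_1\cup A_2\cup A_3$, so two of them use the same such colour. One of the first three vertices then has two neighbours in that colour class.

**(b)** Put $k=\lfloor7m/2\rfloor$. Let $u,v$ be adjacent vertices with disjoint lists of size $k$. For each pair $A,B$ of possible colour sets of $u,v$, we construct a planar gadget containing the edge $uv$, with lists of size $k$ on its other vertices. Call a 1-defective colouring of the gadget *clean* if $\varphi(u)=A$, $\varphi(v)=B$, and neither $u$ nor $v$ shares a colour with a neighbour. The gadget will have no clean colouring.

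This suffices. Paste $2m+1$ copies of each gadget along $uv$. The resulting graph is planar. In a 1-defective colouring, each of the $2m$ colours on $u$ and $v$ is shared with at most one neighbour. So some copy belonging to the chosen pair $A,B$ would be cleanly coloured.

Start with a path $p_1\cdots p_N$ whose vertices are all adjacent to both $u$ and $v$. Give each $p_i$ the list $A\cup B\cup S$, where $S$ is a set of $\lfloor3m/2\rfloor$ new colours. In a clean colouring, $\varphi(p_i)\subseteq S$, and each colour occurs at most twice on any three consecutive path vertices. Hence $3m\le2|S|$. For odd $m$ this is false, so $N=3$ gives the gadget.

Now let $m=2s$, so that $k=7s$ and $|S|=3s$. In a clean colouring, each colour of $S$ occurs exactly twice on any three consecutive path vertices. This has two consequences.

1. Put $S_i=S\setminus\varphi(p_i)$. Any three consecutive sets $S_i$ partition $S$, so $S_{i+3}=S_i$.
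2. For $1<i<N$, each colour of $p_i$ occurs on a path neighbour of $p_i$. It therefore occurs on no neighbour of $p_i$ off the path.

Take $N$ large. Assign to each ordered partition $(P,Q,U)$ of $S$ into $s$-sets its own index $i$, with $3\mid i$ and $3\le i\le N-2$. Inside the face $up_ip_{i+1}$, add a triangle $cde$. Join $c$ to $u,p_i$, join $d$ to $u,p_{i+1}$, and join $e$ to $p_i,p_{i+1}$. Then add a vertex $c'$ adjacent to $u,p_i,c$ and a vertex $d'$ adjacent to $u,p_{i+1},d$. The graph remains planar.

Let $T,W$ be disjoint sets of new colours with $|T|=3s$ and $|W|=s$. Use the following lists, each of size $7s$:

$$L(c)=L(c')=A\cup(S\setminus P)\cup T,$$
$$L(d)=L(d')=A\cup(S\setminus Q)\cup T,$$
$$L(e)=S\cup T\cup W.$$

Suppose there is a clean colouring. By consequence 1, the triple $(S_i,S_{i+1},S_{i+2})$ is the same partition $(P,Q,U)$ for all assigned indices $i$. Consider the five vertices added for this partition. Here $\varphi(p_i)=S\setminus P$ and $\varphi(p_{i+1})=S\setminus Q$, and the union of these two sets is $S$. By cleanness and consequence 2, each of $c,c',d,d'$ takes all its $2s$ colours from $T$, and $e$ takes at least $s$ colours from $T$.

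Give $c,d$ weight 2, and give $c',d',e$ weight 1. The occurrences of colours of $T$ on these vertices have total weight at least $8s+4s+s=13s$. However, each colour has weight at most 4:

- If it occurs on both $c$ and $d$, it occurs on none of $c',d',e$.
- If it occurs on exactly one of them, say $c$, it occurs on at most one of $c',e$, and possibly on $d'$.
- If it occurs on neither, its weight is at most 3.

So $13s\le4|T|=12s$, a contradiction. ∎

## 6. Proof of Theorem 4

The *graph polynomial* of a graph $H$ is $P_H=\prod_{uv\in E(H)}(X_u-X_v)$, defined up to sign. We write $X^\eta=\prod_vX_v^{\eta(v)}$. We use two published results.

**Schauz's theorem** [13]. If $P_H$, over the integers, has a monomial with nonzero coefficient and all exponents less than $k$, then $H$ is $(k,1)$-paintable.

**The coefficient formula** [10, 11, 12]. Let $L_1,\dots,L_n$ be finite nonempty subsets of a field, and put $W_i(t)=\prod_{c\in L_i}(t-c)$. If $\deg f\le\sum_i(|L_i|-1)$, then the coefficient of $\prod_iX_i^{|L_i|-1}$ in $f$ is

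$$\sum_{\alpha\in L_1\times\dots\times L_n}\frac{f(\alpha)}{\prod_iW_i'(\alpha_i)}.$$

**Lemma 6.** *Let $H$ be any graph and $p$ a prime. Suppose $P_H$ has a monomial $X^\eta$ whose exponents are all less than $k$ and whose coefficient $c$ is not divisible by $p$. Then $H$ is $(kq,q)$-paintable for every power $q$ of $p$.*

**Proof.** By Schauz's theorem we may assume $q>1$. Form $H^*$ by replacing each vertex with a clique of $q$ copies and each edge with a complete bipartite graph. Then

$$P_{H^*}=\prod_v\Delta(X_{v,1},\dots,X_{v,q})\prod_{uv\in E(H)}\prod_{i,j}(X_{u,i}-X_{v,j}),$$

where $\Delta(t_1,\dots,t_q)=\prod_{i<j}(t_i-t_j)$. Let $c^*$ be the coefficient of $\prod_{v,i}X_{v,i}^{q\eta(v)+i-1}$. All these exponents are less than $kq$. We show that $c^*\equiv\pm c^q\pmod p$.

Work in the algebraic closure of $\mathbb F_p$. For each $v$, choose a set $B_v$ of $\eta(v)+1$ elements, and put

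$$w_v(t)=\prod_{\beta\in B_v}(t-\beta),\qquad W_v(t)=w_v(t^q-t).$$

The set $L_v$ of roots of $W_v$ is a union of $\eta(v)+1$ additive cosets of $\mathbb F_q$. Also $W_v'(t)=-w_v'(t^q-t)$.

The number $c^*$ is the coefficient of $\prod_{v,i}X_{v,i}^{|L_v|-1}$ in $P_{H^*}\prod_{v,i}X_{v,i}^{q-i}$. Since $\sum_v\eta(v)=|E(H)|$, this polynomial has degree $\sum_vq(|L_v|-1)$. Apply the coefficient formula, using $L_v$ for every copy of $v$.

A term vanishes unless, for each $v$, the copies of $v$ take distinct values, forming a $q$-set $A_v\subseteq L_v$. Summing over the orderings of each $A_v$ and using the Vandermonde determinant gives, in characteristic $p$,

$$c^*=\sum_{(A_v)}\ \prod_{uv\in E(H)}\ \prod_{\alpha\in A_u,\ \alpha'\in A_v}(\alpha-\alpha')\ \cdot\ \prod_v\frac{\Delta(A_v)^2}{\prod_{\alpha\in A_v}W_v'(\alpha)}.$$

The additive group of $\mathbb F_q$ acts by translating all the sets $A_v$ simultaneously. The summand is constant on each orbit. An orbit with more than one element has size divisible by $p$, so it contributes zero.

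At a fixed point, each $A_v$ is a coset $\{t:t^q-t=\beta_v\}$ with $\beta_v\in B_v$. The factor of an edge $uv$ is then $(\beta_u-\beta_v)^q$. The denominator at $v$ is $(-w_v'(\beta_v))^q$. The numerator $\Delta(A_v)^2$ is the discriminant of $t^q-t$, which is $\pm1$. Therefore

$$c^*=\pm\sum_{\beta\in\prod_vB_v}\left(\frac{P_H(\beta)}{\prod_vw_v'(\beta_v)}\right)^{q}=\pm c^q,$$

by additivity of the $q$-th power and the coefficient formula for $P_H$.

So $c^*$ is a nonzero integer, and $H^*$ is $(kq,1)$-paintable by Schauz's theorem. To play on $H$, Painter simulates the game on $H^*$. When $v$ is marked, he marks all its uncoloured copies, and he colours $v$ when one of its copies is coloured. The $q$ copies form a clique, so they are coloured in $q$ different rounds. This wins the $(kq,q)$-game on $H$. ∎

We also need the theorem of Grytczuk and Zhu over $\mathbb F_p$. They state it over the reals, but their argument works over any field. We reproduce it for completeness. Put $d_M(v)=1$ if the matching $M$ covers $v$, and $d_M(v)=0$ otherwise.

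**Lemma 7** (after [6]). *Fix a field. Let $G$ be a near-triangulation with outer cycle $v_1\cdots v_n$, and let $e=v_1v_2$. There are a matching $M$ covering neither $v_1$ nor $v_2$ and a monomial $X^\eta$ with nonzero coefficient in $P_{G-e-M}$ such that:*

- *$\eta(v_1)=\eta(v_2)=0$;*
- *$\eta(v)\le2-d_M(v)$ for every other outer vertex $v$;*
- *$\eta(v)\le3$ for every inner vertex $v$.*

**Proof.** Use induction on $|V(G)|$. For a triangle, take $M=\emptyset$ and the monomial $X_{v_3}^2$.

Suppose a chord $f$ splits $G$ into $G_1$ and $G_2$, with $e\in E(G_1)$. Apply induction to $(G_1,e)$ and $(G_2,f)$, and put $M=M_1\cup M_2$ and $\eta=\eta_1+\eta_2$. We have $P_{G-e-M}=\pm P_{G_1-e-M_1}P_{G_2-f-M_2}$. A monomial of the second factor that contributes to $X^\eta$ agrees with $X^{\eta_2}$ away from the ends of $f$. By homogeneity it equals $X^{\eta_2}$. So, up to sign, the coefficient of $X^\eta$ is the product of the two nonzero coefficients.

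Now suppose there is no chord. Let $v=v_n$ and $w=v_{n-1}$, and let $u_1,\dots,u_l$ be the inner neighbours of $v$. These are outer vertices of the near-triangulation $G-v$. Induction gives $M'$ and $\eta'$ for $G-v$. Write $P'=P_{G-v-e-M'}$. We may set $X_{v_1}=0$, and then the edges at $v$ contribute the factor

$$\pm X_v(X_w-X_v)\prod_j(X_{u_j}-X_v).$$

Obtain $\tau_i$ from $\eta'$ by adding 1 at $u_i$ and subtracting 1 at $w$. A monomial with a negative exponent is understood to have coefficient zero.

If every $X^{\tau_i}$ has coefficient zero in $P'$, take $M=M'$ and the monomial $X^{\eta'}X_v^2\prod_jX_{u_j}$. Up to sign, its coefficient is the sum of the coefficients in $P'$ of $X^{\eta'}$ and all the $X^{\tau_i}$. This sum is nonzero.

Otherwise, fix $i$ such that $X^{\tau_i}$ has nonzero coefficient in $P'$.

- If $M'$ covers $u_i$, then $\eta'(u_i)\le1$. Take $M=M'$ and the monomial $X^{\tau_i}X_vX_w\prod_jX_{u_j}$.
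- If $M'$ does not cover $u_i$, take $M=M'\cup\{vu_i\}$ and the monomial $X^{\tau_i}X_vX_w\prod_{j\ne i}X_{u_j}$.

In both cases the coefficient is, up to sign, that of $X^{\tau_i}$ in $P'$.

In all three cases, the exponent of $w$ is $\eta'(w)$, that of $v$ is at most $2-d_M(v)$, and those of the $u_j$ are at most 3. ∎

**Proof of Theorem 4.** We may assume that $G$ has at least three vertices. Since the conclusion passes to subgraphs, we may also assume that $G$ is a plane triangulation. Apply Lemma 7 over $\mathbb F_p$. As $\eta(v_2)=0$, the coefficient of $X^\eta X_{v_1}$ in

$$P_{G-M}=\pm(X_{v_1}-X_{v_2})P_{G-e-M}$$

is nonzero modulo $p$. All its exponents are at most 3. Now apply Lemma 6 with $k=4$. ∎
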